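\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ms}[1]{\langle #1\rangle}

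\title[Modular symbols with a single denominator]{Residual distribution of modular symbols with a single denominator in $\h^3$ and $\h^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin conjectured that modular symbols with one large denominator equidistribute modulo a prime. We study this question on non-compact arithmetic hyperbolic manifolds. For Bianchi groups we prove equidistribution for all but $O_\epsilon(X^\epsilon)$ of the denominators $|c|\le X$. In dimension at least six we prove it for every large denominator. The same holds in dimensions four and five under a condition at the anisotropic primes. The results include torsion classes and real symbols modulo one. We exclude only metaplectic characters, and Kubota's cubic symbol shows that the statement can fail for these. The proof combines a uniform lower bound for the bottom of the spectrum of twisted Laplacians with a gluing argument for geodesics between cusps.
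\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Mazur and Rubin \cite{MR} for ranks of elliptic curves over abelian fields depend on the statistics of the modular symbols $\ms{a/c}$ for a fixed denominator $c$. Most theorems on these statistics include an average over $c$. With this average, Petridis--Risager \cite{PR} proved a normal distribution in $\h^2$, and Constantinescu \cite{Con} proved one in $\h^3$ by studying the smallest eigenvalue of a twisted Laplacian. Kim--Lee \cite{KL} have recently removed the average from the normal law over $\Q$.

A normal law concerns the scale $\sqrt{\log c}$ and says nothing about residue classes. These are the subject of a second conjecture, recorded in \cite{LS} and \cite{CN}.

\begin{conjecture}[Mazur--Rubin]\label{conj}
Let $E/\Q$ be an elliptic curve and $\ell$ an odd good ordinary prime with surjective residual representation. The normalised modular symbols of $E$ at $a/c$, $a\in(\Z/c\Z)^\times$, equidistribute modulo $\ell$ as $c\to\infty$.
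\end{conjecture}

Lee--Sun \cite{LS} proved this on average over all $c\le X$. Constantinescu--Nordentoft \cite{CN} proved the averaged statement for cohomology classes of cusped hyperbolic manifolds of any dimension. They also treated single denominators for certain congruence characters, which are given by an explicit formula. He--Yan \cite{HY} showed over $\Q$ that every admissible residue occurs at each large power of a fixed prime. In this paper we prove equidistribution at single denominators in dimension three and above.

We consider two families of groups $G$ over a number field $k$. In both, $G(k)$ acts on $\h^{d+1}$ and the set of cusps is $V\cup\{\infty\}$, where $V$ is the rational span of a lattice $\Lambda\subset\R^d$.

\begin{itemize}
\item[(I)] \emph{Bianchi groups.} Here $k$ is any imaginary quadratic field, $G=\SL_2$, $d=2$, $V=k$ and $\Lambda=\OO_k$. For $0\ne c\in\OO_k$ put
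\[
R(c)=\{a/c \ :\ a\in(\OO_k/c)^\times\}\subset V/\Lambda .
\]
\item[(II)] \emph{Spin groups.} Here $k=\Q$, $d\ge3$, $\Lambda=\Z^d$, and $|x|^2=q(x)$ is a positive definite integral quadratic form. The group $G$ is the spin group of $q(x)-st$ on $\Q\oplus V\oplus\Q$. The cusps $\infty$ and $r\in V$ are the isotropic lines through $(0,0,1)$ and $(1,r,q(r))$. The \emph{denominator} of $r$ is the least $m\geq1$ with $mr\in\Lambda$ and $mq(r)\in\Z$. Let $R(m)\subset V/\Lambda$ be the set of classes with denominator $m$.
\end{itemize}

Let $\Gamma\le G(k)$ be a congruence subgroup containing the translations by $\Lambda$. Any congruence subgroup has this property after conjugation by a dilation. A \emph{modular symbol} for $\Gamma$ with values in an abelian group $A$ is a map $\ms{\cdot}:V\cup\{\infty\}\to A$ such that
\[
\ms{\gamma r}=\phi(\gamma)+\ms{r}\qquad(\gamma\in\Gamma)
\]
for a homomorphism $\phi:\Gamma\to A$. Such a map is $\Lambda$-periodic. The basic example is $\ms{r}=\int_\infty^r\alpha$ for a cuspidal one-form $\alpha$. Every homomorphism that vanishes on the stabilisers of the cusps comes from a modular symbol.

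A character $\chi:\Gamma\to S^1$ is a \emph{congruence character} if it is trivial on a congruence subgroup. We call it \emph{metaplectic} if, for every $g\in G(k)$, we have $\chi(g^{-1}\gamma g)=\chi(\gamma)$ on some congruence subgroup. Let $w$ be the number of roots of unity in $k$. If $\chi$ is metaplectic then $\chi^w$ is a congruence character, see Lemma \ref{ihara}.

\begin{theorem}\label{main}
Let $\ms{\cdot}$ be a modular symbol with values in a compact metrisable abelian group $A$. Assume that $\xi\circ\phi$ is not metaplectic for any non-trivial character $\xi$ of $A$.
\begin{itemize}
\item[(a)] \emph{(Dimension three)} In case (I) there is a set $\mathcal{X}\subset\OO_k$ with
\[
\#\{c\in\mathcal{X} \ :\ |c|\le X\}\ll_\epsilon X^\epsilon\quad\text{for every }\epsilon>0,
\]
such that the pairs $(r,\ms{r})$, $r\in R(c)$, equidistribute in $\C/\OO_k\times A$ as $|c|\to\infty$ outside $\mathcal{X}$.
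\item[(b)] \emph{(Dimension at least six)} In case (II) with $d\ge5$, the pairs $(r,\ms{r})$, $r\in R(m)$, equidistribute in $\R^d/\Lambda\times A$ as $m\to\infty$ through all positive integers.
\item[(c)] \emph{(Dimensions four and five)} For $d=3,4$ the conclusion of (b) holds along any sequence $m\to\infty$ such that $R(m)\neq\emptyset$ and $m$ has bounded valuation at the finitely many primes where $q$ is anisotropic.
\end{itemize}
\end{theorem}

\begin{remark}
For $A=\Z/\ell\Z$ with $\ell\nmid w$ prime, the hypothesis says only that $\phi$ does not vanish on a congruence subgroup. The class need not be a Hecke eigenclass or lift to characteristic zero. For $A=\R/\Z$ the hypothesis holds whenever $\phi$ has infinite image. In Section \ref{quadratic} we show that (a) fails for a metaplectic character that is not a congruence character.
\end{remark}

\begin{remark}
Part (b) is the full analogue of Conjecture \ref{conj}. In dimension three we are not able to remove the exceptional set, and we do not prove Conjecture \ref{conj} itself. We give no rate of convergence.
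\end{remark}

For Bianchi modular forms we obtain the following. Let $\alpha$ be a real cuspidal one-form for $\Gamma_0(\fn)\le\SL_2(\OO_k)$ whose group of periods is $\Omega\Z\neq0$, such as the form attached to a rational newform of weight two in \cite[Section 7]{Con}. Fix representatives for the classes of cusps. Put $\ms{r}=\Omega^{-1}\int_{\mathfrak b}^r\alpha\in\Z$, where $\mathfrak b$ represents the class of $r$.

\begin{corollary}\label{cor}
Let $n$ be coprime to $6\,N(\fn)\,\#(\OO_k/\fn)^\times$ and let $\theta$ be irrational. Let $|c|\to\infty$ outside a suitable set with $O_\epsilon(X^\epsilon)$ elements of absolute value at most $X$. Then, as $a$ runs over $(\OO_k/c)^\times$, the integers $\ms{a/c}$ equidistribute modulo $n$ and the numbers $\theta\ms{a/c}$ equidistribute modulo one.
\end{corollary}

We describe the method. Let $f(r)=\xi(\ms{r})$, and put $X=|c|$ or $X=\sqrt m$. The cusps of a given denominator are permuted by about $(\log X)^2$ similarities $b$ made from two auxiliary primes. If $f$ has a large mean, then at many cusps $r$ the numbers $f(br)$ have a large mean over $b$. A spectral gap shows that the characters of the symbols $f\circ b$ rarely have a large mean at an element of the group. The power saving here is very small, and it says nothing directly about a set as thin as $R(c)$.

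We therefore glue the geodesics from $\infty$ to these cusps along their common parts. If the cusps are dense at a scale slightly finer than $1/X$, the glued geodesics fill so much of a large ball that any power saving gives a contradiction. The set $R(c)$ has spacing $1/X$, so in $\h^3$ we need $X^\epsilon$ bad denominators. For $d\ge3$ the set $R(m)$ has about $X^{2d-2}$ elements, many more than $X^d$, and one denominator is enough.

The use of two primes is suggested by Rudolph's theorem \cite{Rud}, although we use no ergodic theory. Following a geodesic from both ends, through $a/c$ and $\bar a/c$, is also the starting point of \cite{KL}.

Section 2 contains the facts we need about $G$ and the spacing of cusps. Section 3 treats the spectrum of twisted Laplacians on all congruence covers at once. In Section 4 we construct the similarities $b$. Section 5 contains the gluing argument, and Section 6 the proof of Theorem \ref{main}. In Section 7 we prove the corollary and discuss Kubota's symbol.

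\section{The geometry of the cusps}

\subsection{Notation}
We write $\h=\h^{d+1}$, with base point $o=(0,1)$ and Laplacian $\Delta$. We put $e(x)=e^{2\pi ix}$, and $\E$ denotes an average. Let $\Gamma(1)=G(\OO_k)$ and let $\Gamma(M)$ be its principal congruence subgroup of level $M$. In case (II) these are defined using the integral Clifford algebra.

Let $\tau(u)\in G(k)$ be the translation by $u\in V$. A similarity $z\mapsto tz+u$ with $t\in\Q_{>0}$ and $u\in V$ is an isometry of $\h$, and conjugation by it defines a $k$-automorphism of $G$. In case (II) we write $q(x,y)=q(x+y)-q(x)-q(y)$.

The group $G$ is simply connected, absolutely almost simple and $k$-isotropic. We use the following known results. Here $v$ is a finite place of $k$.

\begin{itemize}
\item[(G1)] $G(k)$ is dense in $G(\Af)$ and $G(k_v)$ is perfect. A compact open subgroup of $G(\Af)$ has only finitely many continuous characters. A proper open subgroup of $G(k_v)$ is compact \cite{Pra}, so $G(\OO_v)$ is a maximal subgroup of $G(k_v)$ for almost all $v$.
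\item[(G2)] The non-zero spectrum of $-\Delta$ on congruence quotients of $\h$ is bounded below by a positive constant depending only on $G$. See \cite{Clo} for the general statement.
\item[(G3)] Let $S$ consist of $v$ and the infinite place. Every $S$-arithmetic subgroup of $G(k)$ has finite abelianisation \cite{Mar} and is an $S$-congruence subgroup. The latter is due to Serre \cite{Ser} in case (I), and follows from \cite{Rag} and \cite{PRag1} in case (II).
\item[(G4)] For almost all $v$, the group $H^2(G(k_v),S^1)$ of topological central extensions is killed by the number of roots of unity in $k_v$, see \cite{Moo} and \cite{PRag2}.
\end{itemize}

An element $g\in G(k)$ that does not fix $\infty$ acts on $\R^d$ by
\begin{equation}\label{bruhat}
g(z)=x(g)+\rho(g)^2\,\frac{O_g(z-y(g))}{|z-y(g)|^2},\qquad x(g)=g\infty,\quad y(g)=g^{-1}\infty,
\end{equation}
where $\rho(g)>0$ and $O_g$ is orthogonal.

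Fix finitely many $\sigma\in G(k)$, one of them the identity, such that the $\sigma\infty$ represent the $\Gamma(1)$-classes of cusps. We represent $V/\Lambda$ by points of a bounded fundamental domain. For each such $r$ choose $g_r\in\Gamma(1)\sigma$ with $g_r\infty=r$. After multiplying on the right by a translation in $\sigma^{-1}\Gamma(1)\sigma$, we may assume that $y(g_r)$ is bounded too.

In case (I), $r\in R(c)$ has $\sigma=1$ and $\rho(g_r)=1/|c|$. We take $g_r$ with lower left entry $c$, so that $r\mapsto y(g_r)$ is the permutation $a/c\mapsto-\bar a/c$ of $R(c)$.

In case (II), let $r\in R(m)$. The vector $g_r(0,0,1)$ is, up to sign, a fixed rational multiple of the primitive vector $m(1,r,q(r))$. By \eqref{bruhat}, both $g_r(0,0,1)$ and $g_r^{-1}(0,0,1)$ have first coordinate $\pm\rho(g_r)^{-2}$. The second vector has bounded denominators. Hence $\rho(g_r)\asymp m^{-1/2}$, and for a fixed integer $D$,
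\begin{equation}\label{dual}
y(g_r)=\frac{a'}{Dm}\quad\text{with }a'\in\Lambda,\quad q(a')\equiv0\pmod{Dm}.
\end{equation}
For fixed $\sigma$ the map $r\mapsto y(g_r)$ has fibres of bounded size. Indeed, if $y(g_r)=y(g_{r'})$ then $g_{r'}g_r^{-1}\in\Gamma(1)$ fixes $\infty$ and sends $r$ to $r'$.

\subsection{Spacing of cusps}
Fix $0<\omega\le1/4$ and let $X\to\infty$. We let $\cR$ be one of the following sets.
\begin{itemize}
\item In case (I), $\cR$ is the union of $R(c)$ over $\lceil X^{2\omega}\rceil$ pairwise non-associate elements $c$ with $X/2<|c|\le X$.
\item In case (II), $\cR=R(m)$ and $X=\sqrt m$, with $m$ as in Theorem \ref{main}(b) or (c).
\end{itemize}
In both cases $\rho(g_r)\asymp1/X$ for $r\in\cR$. We call a set $\cA\subset G(k)$ \emph{separated} if distinct $g,g'\in\cA$ satisfy
\[
|x(g)-x(g')|\ge X^{-1-\omega}\quad\text{and}\quad|y(g)-y(g')|\ge X^{-1-\omega}.
\]

\begin{lemma}\label{spacing}
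Let $\cR'\subset\cR$ be a subset of relative density $\theta$ on which $\sigma$ is constant. Then $\{g_r:r\in\cR'\}$ has a separated subset with at least $\theta^2X^{(1+\omega)d-o(1)}$ elements.
\end{lemma}

\begin{proof}
Call $(r,r')\in\cR'\times\cR'$ close if one of the two inequalities fails. This includes the diagonal. By Tur\'an's theorem it suffices to show that
\begin{equation}\label{pairs}
\#\{\text{close pairs}\}\le(\#\cR)^2X^{-(1+\omega)d+o(1)}.
\end{equation}

\emph{Case (I).} We have $\#\cR=X^{2+2\omega+o(1)}$, and the counts for $x$ and $y$ are the same problem. Fix $c,c'$ and let $\mathfrak g=(c,c')$. If $a/c$ and $a'/c'$ are close, then $h=ac'-a'c\in\mathfrak g$ has $|h|\le X^{1-\omega}$. There are $O(X^{2-2\omega}/N(\mathfrak g))$ such $h\neq0$. Each one determines $a$ modulo $c\mathfrak g^{-1}$, so it arises from $O(N(\mathfrak g))$ pairs. If $h=0$ then $c=c'$, as the fractions are reduced. The total is $O(X^{4\omega}X^{2-2\omega}+\#\cR)$, which proves \eqref{pairs}.

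\emph{Case (II).} The size of $R(m)$ is multiplicative in $m$. If $q$ is isotropic at $\ell$, Hensel's lemma gives at least $c_\ell\ell^{j(d-1)}$ primitive solutions of $q(a)\equiv0\bmod\ell^j$, where $c_\ell>0$ and $c_\ell=1/2$ for large $\ell$. Each gives an element $a/\ell^j$ of $R(\ell^j)$. For $d\geq5$ there are no anisotropic primes. Our hypotheses therefore give
\[
\#\cR\ge m^{d-1-o(1)}\ge X^{(1+\omega)d},
\]
so the $O(\#\cR)$ pairs with equal $x$ or equal $y$ are acceptable. For $0\neq h\in\Lambda$ put
\[
N_m(h)=\#\{a\in\Lambda/m\Lambda\ :\ q(a)\equiv q(a+h)\equiv0\bmod m\}.
\]
We claim that
\begin{equation}\label{Nh}
\sum_{0<|h|\le H}N_m(h)\le m^{d-2+o(1)}H^d\qquad(H\le m).
\end{equation}
Taking $H=mX^{-1-\omega}$ gives \eqref{pairs} for $x$. By \eqref{dual}, the same estimate with $Dm$ in place of $m$ gives it for $y$.

We have $N_m(h)=m^{-2}\sum_{j\bmod m}S_j$, where
\[
S_j=\sum_{a\in\Lambda/m\Lambda}\ \sum_{l\bmod m}e\left(\frac{jq(a)+lq(a,h)+lq(h)}m\right).
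\]
This is a quadratic Gauss sum in $d+1$ variables, so
\[
|S_j|^2\le m^{d+1}\,\#\{(a,l)\ :\ q(ja+lh,\cdot)\equiv0,\ q(a,h)\equiv0\bmod m\}.
\]
Evaluating the first condition at $h$ gives $2lq(h)\equiv0$, which leaves $O((m,q(h)))$ values of $l$. Put $n=(j,m)$. For each $l$, the first condition confines $a$ to $O(1)$ cosets of $(m/n)\Lambda/m\Lambda$. The content of the linear form $q(\cdot,h)$ divides $2q(h)$, so the second condition leaves $O(n^{d-1}(m,q(h)))$ points in each coset. Since $d\geq3$,
\[
N_m(h)\ll m^{(d-3)/2}(m,q(h))\sum_{n\mid m}\frac mn\,n^{(d-1)/2}\le m^{d-2+o(1)}(m,q(h)).
\]
Finally, $q$ represents each positive integer $i\le H^2$ at most $H^{d-2}m^{o(1)}$ times, and $\sum_{i\le H^2}(m,i)\le H^2m^{o(1)}$. This proves \eqref{Nh}.
\end{proof}

\section{Spectral theory of twisted congruence covers}

\subsection{Germs of characters}
We identify two characters of congruence subgroups if they agree on a smaller congruence subgroup. The classes, which we call \emph{germs}, form an abelian group $\cH$, written additively. The congruence characters are those with germ zero.

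Elements of $G(k)$ and rational similarities act on $\cH$ by $(g\psi)(\gamma)=\psi(g^{-1}\gamma g)$. A germ is fixed by any congruence subgroup on which it is defined. By (G1), the action of $G(k)$ therefore extends to an action of $G(\Af)$ with open stabilisers. The metaplectic germs form the subgroup $\cH_0$ of invariants.

The next lemma is a form of Ihara's lemma. The passage from characters to central extensions is classical \cite{Moo}, \cite{Ser}, and a related argument over $\Q$ appears in \cite{HY}.

\begin{lemma}\label{ihara}
A germ fixed by $G(k_v)$ for one finite place $v$ lies in $\cH_0$. Moreover $w\cH_0=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be fixed by $G(k_v)$. Choose compact open subgroups $U_v$ at $v$ and $U^v$ away from $v$ such that $\psi$ is defined on $G(k)\cap U_vU^v$. The germ is then fixed by $\Gamma_S=G(k)\cap G(k_v)U^v$. Hence the sets
\[
\{(\gamma,z)\ :\ \gamma\in\Gamma',\ |z-\psi(\gamma)|<\epsilon\},
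\]
for small congruence subgroups $\Gamma'$ and $\epsilon>0$, are the basic neighbourhoods of the identity for a group topology on $\Gamma_S\times S^1$. The completion $\widetilde G$ is a central extension of $G(k_v)\times U^v$ by $S^1$. The map $\gamma\mapsto(\gamma,\psi(\gamma))$ splits it over $U_vU^v$.

Restriction to $G(k_v)$ gives a class $[\psi]\in H^2(G(k_v),S^1)$. This class is independent of the choices and additive in $\psi$. Also $[g\psi]=[\psi]$ for $g\in G(k)$, since inner automorphisms act trivially on $H^2$. The first assertion follows once we show that $\psi\mapsto[\psi]$ is injective.

Suppose $[\psi]=0$, and lift $G(k_v)$ to $\widetilde G$. The commutator with a lift of an element of $U^v$ is a homomorphism $G(k_v)\to S^1$, so it is trivial. Thus $\widetilde G$ splits, and it has a continuous character that is the identity on $S^1$. Let $\xi$ be its restriction to $\Gamma_S\times\{1\}$. By continuity $\xi\psi$ has germ zero, and by (G3) so does $\xi$. Hence $\psi=0$.

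By (G4), $\cH_0$ is now killed by $N(v)-1$ for almost all $v$. The greatest common divisor of these numbers is $w$.
\end{proof}

\begin{lemma}\label{double}
Let $\chi\in\cH\setminus\cH_0$. Let $v_1\neq v_2$ be places such that $G(\OO_{v_i})$ fixes $\chi$ and is maximal in $G(k_{v_i})$. If $h_i\in G(k_{v_i})\setminus G(\OO_{v_i})$ for $i=1,2$, then $(h_1-1)(h_2-1)\chi\neq0$.
\end{lemma}

\begin{proof}
Otherwise $(h_2-1)\chi$ is fixed by $h_1$ and by $G(\OO_{v_1})$. It is then fixed by $G(k_{v_1})$, so it lies in $\cH_0$. By maximality again, $G(k_{v_2})$ fixes $\chi$ modulo $\cH_0$. The map $g\mapsto(g-1)\chi$ is a homomorphism from the perfect group $G(k_{v_2})$ to $\cH_0$, so it vanishes. Lemma \ref{ihara} gives $\chi\in\cH_0$, a contradiction.
\end{proof}

\subsection{The bottom of the spectrum}
Let $\psi$ be a character of a torsion-free congruence subgroup $\Gamma'$. A \emph{section} for $\psi$ is a measurable function on $\h$ with $F(\gamma P)=\psi(\gamma)F(P)$. The square integrable sections, for the probability measure on $\Gamma'\backslash\h$, form the space $L^2(\Gamma'\backslash\h,\psi)$. Let $\lambda_0(\Gamma',\psi)$ be the bottom of the spectrum of $-\Delta$ on it. Define
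\[
\cE(F)=\langle(1-e^\Delta)F,F\rangle=\tfrac12\,\E\,|F(P)-F(Q)|^2,
\]
where $P$ is uniform in a fundamental domain and $Q$ is distributed by the heat kernel at time one around $P$. Then $\cE^{1/2}$ is a seminorm bounded by the $L^2$-norm, and it does not change when $\Gamma'$ is made smaller.

For $\psi\in\cH$ put
\[
\|\psi\|=\inf\cE(s)^{1/2},
\]
the infimum being over sections $s$ with $|s|=1$, on all congruence subgroups where $\psi$ is defined. Multiplying and conjugating sections gives
\[
\|\psi\pm\psi'\|\le\|\psi\|+\|\psi'\|.
\]
Also $\|\cdot\|$ is invariant under $G(k)$ and under rational similarities, as these are isometries. It is therefore invariant under $G(\Af)$.

\begin{lemma}\label{norm}
We have $\lambda_0(\Gamma',\psi)\gg\|\psi\|^2$, with a constant depending only on $G$. If $\psi\neq0$ in $\cH$, then $\|\psi\|>0$.
\end{lemma}

\begin{proof}
Let $F$ be a section of norm one. Since $\cE(|F|)\le\cE(F)$, (G2) gives $\||F|-1\|_2^2\ll\cE(F)$. Write $F=|F|s$ for a section $s$ of modulus one. Then $\|F-s\|_2^2\ll\cE(F)$, so $\|\psi\|^2\le\cE(s)\ll\cE(F)$. The infimum of $\cE(F)$ is $1-e^{-\lambda_0}\le\lambda_0$, which proves the first claim.

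For the second, fix a torsion-free congruence subgroup $\Gamma'$ on which $\psi$ is defined, and suppose $\|\psi\|=0$. For small $\epsilon$ there is a section $s$ of modulus one with $\cE(s)\le\epsilon$, on some normal congruence subgroup $\Gamma''$ of $\Gamma'$. The finite group $\Gamma'/\Gamma''$ acts on $L^2(\Gamma''\backslash\h,\psi)$ by $(\gamma F)(P)=\psi(\gamma)F(\gamma^{-1}P)$. The function $(\gamma s)\bar s$ is $\Gamma''$-invariant with $\cE\le4\epsilon$. So $|\langle\gamma s,s\rangle|\ge1-O(\epsilon)$ by (G2).

Let $\Pi$ be the average over $\gamma$ of the orthogonal projections onto the lines $\C\gamma s$. It is positive, has trace one, commutes with $\Gamma'/\Gamma''$, and satisfies $\langle\Pi s,s\rangle\ge1-O(\epsilon)$. Its largest eigenvalue is therefore simple, with a unit eigenvector $F$ such that $\|F-s\|_2^2\ll\epsilon$. The line $\C F$ is stable under $\Gamma'$. Thus $F$ is a section on $\Gamma'$ for $\psi\xi$, where $\xi$ is a congruence character of $\Gamma'$, and $\cE(F)\ll\epsilon$.

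By (G1) there are finitely many $\xi$, so $\lambda_0(\Gamma',\psi\xi)=0$ for one of them. The spectrum below $d^2/4$ is discrete, so there is a non-zero constant section. Hence $\psi\xi=1$, and $\psi$ has germ zero.
\end{proof}

The second assertion is a version of the principle that a spectral gap along normal subgroups passes to subgroups of finite index; compare \cite{AE}.

\begin{lemma}\label{count}
For $Z\geq2$ there is a function $k_Z\ge0$ on $\Gamma(1)$, with $k_Z(\gamma)=1$ when $\mathrm{dist}(o,\gamma o)\le\log Z$, and $\sum_\gamma k_Z(\gamma)\ll Z^d$, having the following property. For each $\kappa>0$ there is $\eta_0>0$ such that
\[
\sum_{\gamma\in\Gamma(M)}\psi(\gamma)k_Z(\gamma)\ll_\kappa Z^{d-\eta_0},
\]
uniformly in $M\geq3$ and in characters $\psi$ of $\Gamma(M)$ with $\|\psi\|\ge\kappa$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball around $o$. Let $k_Z(\gamma)$ be the proportion of pairs $(P,Q)\in B\times\gamma B$ at distance at most $\log Z+2$. The first two properties are clear.

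Put $F=\sum_{\gamma\in\Gamma(M)}\psi(\gamma)1_{\gamma B}$. For the unnormalised volume we have $\|F\|_2\ll1$, since $\Gamma(M)\le\Gamma(1)$. By unfolding, the twisted sum is a fixed multiple of $\langle IF,F\rangle$, where $I$ integrates over balls of radius $\log Z+2$. By Lemma \ref{norm} the spectrum lies in $[s_0(d-s_0),\infty)$ for some $s_0=s_0(\kappa)\in(d/2,d)$. The corresponding spherical functions are $O(e^{(s_0-d)t})$ at distance $t$. Hence $\|I\|\ll Z^{s_0}$.
\end{proof}

\section{Translates of modular symbols}

From now on we write symbols with values in $S^1$ multiplicatively, so that $f(\gamma r)=\chi(\gamma)f(r)$. For a rational similarity $b$, the function $f\circ b$ is a symbol for $b^{-1}\Gamma b$, and its germ is $b^{-1}\chi$.

\begin{definition}
A finite family of symbols $(f_b)_{b\in\cB}$ for $\Gamma(M)$, with characters $\chi_b$, is \emph{$\kappa$-independent} if $\|\sum_bn_b\chi_b\|\ge\kappa$ for every non-zero $(n_b)\in\{0,\pm1\}^{\cB}$.
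\end{definition}

The point of the next proposition is that $J^2$ translates cost only $e^{O(J)}$, and that $\kappa$ does not depend on $J$.

\begin{proposition}\label{family}
Let $f$ be a symbol for $\Gamma$ whose character $\chi$ is not metaplectic. There are $\kappa,C_0>0$ with the following property. For every $J\geq1$ there are an integer $3\le M\le e^{C_0J}$ and at most $e^{C_0J}$ families $\cB$, each consisting of $J^2$ rational similarities with integer ratio at most $e^{C_0J}$, such that:
\begin{itemize}
\item[(a)] every set $R(c)$ or $R(m)$ has a partition into cells, and each cell is permuted by all members of one of the families;
\item[(b)] for each family, $(f\circ b)_{b\in\cB}$ is a $\kappa$-independent family of symbols for $\Gamma(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma\supset\Gamma(N)$. Fix two large rational primes $p_1\neq p_2$ not dividing $N$, inert in $k$ in case (I), and not dividing $2\det q$ in case (II). Then Lemma \ref{double} applies at these places. Write $\Lambda_\ell=\Lambda\otimes\Z_\ell$.

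\emph{Construction.} Let $r\in R(c)$ or $r\in R(m)$. Call $p\in\{p_1,p_2\}$ \emph{shallow} if the denominator has valuation at most $2J$ at $p$, and \emph{deep} otherwise. Let $x$ be the sum of the $p$-primary components of $r\in V/\Lambda$ over the shallow primes, taken in our fundamental domain.

For each deep prime $p$ we choose $u_p\in\Lambda$. In case (I) take $u_p=1$. In case (II) put $a=mr$ and require
\[
p\nmid q(u_p),\qquad q(a,u_p)\equiv0\pmod{p^{J+1}}.
\]
This is possible because $a$ is orthogonal to a direct summand of $\Lambda_p$ of rank $d-1>d/2$, and $q$ cannot vanish modulo $p$ on such a summand. We choose $u_p$ from fixed representatives modulo $p^{J+1}$, depending only on the subgroup of $\Lambda/p^{J+1}\Lambda$ generated by $a$.

The \emph{type} of $r$ consists of the set of shallow primes, the point $x$ and the vectors $u_p$. There are $e^{O(J)}$ types. A cell is the set of elements of $R(c)$ or $R(m)$ of one type. The family attached to a type is indexed by $1\le i_1,i_2\le J$ and is given by
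\[
b_{i_1i_2}(z)=x+t(z+s-x),\qquad t=\prod_{p_\nu\text{ shallow}}p_\nu^{i_\nu},\qquad s=\sum_{p_\nu\text{ deep}}\frac{u_{p_\nu}}{p_\nu^{i_\nu}}.
\]

\emph{Proof of (a).} The denominator is determined prime by prime in $V/\Lambda$. Let $r$ lie in the cell. At a shallow prime, $r+s-x$ is integral, so $b$ does not change the component of $r$. At any other prime, $t$ is a unit and $b$ acts on the component by the bijection $z\mapsto t(z+s)$.

Multiplication by a unit preserves the local denominator. So does the addition of $u/p^i$, where $p$ is deep, $u=u_p$ and $i\le J$. This is clear in case (I). In case (II) the primitive vector $m(1,r,q(r))$ changes by
\[
\left(0,\ \frac{mu}{p^i},\ \frac{q(a,u)}{p^i}+\frac{mq(u)}{p^{2i}}\right)\equiv0\pmod p .
\]
Moreover $b$ replaces $a$ by $ta$ modulo $p^{J+1}$, so the type is preserved. This proves (a).

\emph{Proof of (b).} The maps $b^{\pm1}$ are integral away from $p_1p_2$ and have denominators dividing $(p_1p_2)^{O(J)}$. So $b\Gamma(M)b^{-1}\subset\Gamma(N)$ for a common $M=N(p_1p_2)^{O(J)}$.

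Let $p=p_\nu$, and call $i_\nu$ the $p$-index of $b_{i_1i_2}$. We claim that there are $g_{p,1},\dots,g_{p,J}\in G(k_p)$, a total order $\prec$ on $\{1,\dots,J\}$, and a compact set $\mathcal K_p$ independent of $J$ and of the type, such that
\begin{equation}\label{chain}
bg_{p,i}b^{-1}\in
\begin{cases}
G(\OO_p)&\text{if $b$ has $p$-index }i'\prec i,\\
\mathcal K_p\setminus G(\OO_p)&\text{if $b$ has $p$-index }i.
\end{cases}
\end{equation}

If $p$ is shallow, fix a primitive $u_0\in\Lambda$ and take $g_{p,i}=\tau(u_0/p^{i+1})$. Then $bg_{p,i}b^{-1}=\tau(tu_0/p^{i+1})$, and \eqref{chain} holds for the reverse of the usual order.

If $p$ is deep, there is an embedding $\iota:\SL_2\to G$ over $\OO_p$ that sends $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ to $\tau(zu_p)$. In case (I) it is the identity. In case (II) it is given by the spin group of the unimodular sublattice $\Z_p\oplus\Z_pu_p\oplus\Z_p$. Put
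\[
g_{p,i}=\iota\begin{pmatrix}1&0\\p^{2i-1}&1\end{pmatrix}.
\]
A map $b$ of $p$-index $i'$ is $\tau(u_p/p^{i'})$ followed by a similarity that is integral and invertible at $p$. Now use
\[
\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&-z\\0&1\end{pmatrix}=\begin{pmatrix}1+zy&-z^2y\\y&1-zy\end{pmatrix},\qquad z=p^{-i'},\quad y=p^{2i-1}.
\]
This matrix is integral for $i'<i$. For $i'=i$ it has one non-integral entry, equal to $-1/p$. Since $\SL_2(\OO_p)$ is maximal compact, it is the full preimage of $G(\OO_p)$ under $\iota$. This proves \eqref{chain} for the usual order.

Let $\psi=\sum n_{ij}b_{ij}^{-1}\chi$ with $n_{ij}\in\{0,\pm1\}$ not all zero. Let $i$ be the $\prec$-largest first index that occurs, and $j$ the $\prec$-largest second index that occurs with $i$. Recall that $G(\OO_{p_1})$ and $G(\OO_{p_2})$ fix $\chi$. By \eqref{chain}, the operator $g_{p_1,i}-1$ kills all terms with a different first index. The operator $g_{p_2,j}-1$ commutes with it and kills all remaining terms but one. Thus
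\[
(g_{p_1,i}-1)(g_{p_2,j}-1)\psi=\pm\, b_{ij}^{-1}(h_1-1)(h_2-1)\chi,\qquad h_\nu\in\mathcal K_{p_\nu}\setminus G(\OO_{p_\nu}).
\]
It follows that $4\|\psi\|\ge\|(h_1-1)(h_2-1)\chi\|$. The germ on the right depends only on the cosets $h_\nu G(\OO_{p_\nu})$, so it lies in a fixed finite set. By Lemmas \ref{double} and \ref{norm} its norm is bounded below.
\end{proof}

\section{Simultaneous bias of independent symbols}

We first show that independent characters are rarely biased. It is essential that the exponent $\eta$ below does not depend on the size $\beta$ of the bias.

\begin{lemma}\label{deviation}
For every $\kappa>0$ there is $\eta\in(0,1)$ with the following property. For every $\beta\in(0,1)$ there is $C_1$ such that any $\kappa$-independent family for $\Gamma(M)$, $M\geq3$, with $\#\cB\ge C_1\log Z$ satisfies
\[
\#\{\gamma\in\Gamma(M)\ :\ \mathrm{dist}(o,\gamma o)\le\log Z,\ |\E_b\chi_b(\gamma)|\ge\beta\}\ll_{\kappa,\beta}Z^{d-\eta}.
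\]
\end{lemma}

\begin{proof}
Take $\eta_0<1$ from Lemma \ref{count}. We may assume $Z$ is large. Let $n$ be the largest integer with $4^n\le Z^{\eta_0/2}$. Divide $\cB$ into $n$ blocks, each of size $K$ or $K+1$, and let $Y_j(\gamma)$ be the mean of $\chi_b(\gamma)$ over the $j$th block. Each block is at most a proportion $2/n$ of $\cB$. So if $|\E_b\chi_b(\gamma)|\ge\beta$, then $|Y_j(\gamma)|\ge\beta/2$ for at least $l=\lceil\beta n/4\rceil$ values of $j$.

For a set $I$ of $l$ blocks, $\prod_{j\in I}|Y_j|^2$ is an average of characters $\prod_b\chi_b^{n_b}$ with $n_b\in\{0,\pm1\}$. All $n_b$ vanish for a proportion at most $K^{-l}$ of the terms. By Lemma \ref{count}, the number to be estimated is
\[
\ll2^n(2/\beta)^{2l}\left(Z^dK^{-l}+Z^{d-\eta_0}\right).
\]
We have $(2/\beta)^{\beta/2}\le2$, so $(2/\beta)^{2l}\ll_\beta2^n$. If $C_1$ is large in terms of $\beta$ and $\eta_0$, then $K^{-l}\le Z^{-\eta_0}$. The lemma follows with $\eta=\eta_0/2$.
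\end{proof}

We now pass from group elements to cusps.

\begin{proposition}\label{glue}
Given $\kappa>0$ and $0<\omega\le1/4$, there is $\delta>0$ with the following property. For all $\epsilon\in(0,1)$ and $C\geq1$ there is $C_2$ such that, for large $X$, there do not exist $M\ge3$, a family $(f_b)_{b\in\cB}$ and a set $\cA\subset G(k)$ satisfying all of the following:
\begin{itemize}
\item[(i)] $(f_b)$ is a $\kappa$-independent family for $\Gamma(M)$, and $\#\cB\ge C_2\log X$;
\item[(ii)] $\cA$ is separated, lies in one coset $\Gamma(M)g_0$, and $\#\cA\ge X^{(1+\omega)d-\delta}$;
\item[(iii)] $|x(g)|,|y(g)|\le C$ and $C^{-1}\le X\rho(g)\le C$ for all $g\in\cA$;
\item[(iv)] $\mathrm{Re}\,\E_bf_b(g\infty)\ge\epsilon$ for all $g\in\cA$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta$ be as in Lemma \ref{deviation}. Put
\[
W=X^\omega,\qquad\delta=\frac{\omega\eta}{2d},\qquad L=X^\delta=W^{\eta/(2d)},
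\]
and fix an integer $T$ with $(2T-1)\omega\eta>2d$. Suppose that (i)--(iv) hold. Implied constants may depend on $\kappa,\omega,\epsilon$ and $C$.

Divide $\R^d$ into cubes of side $W/X$. The points $x(g)$ and $y(g)$ meet $O((X/W)^d)$ of them. Choose $g_1\in\cA$ uniformly at random. For odd $i$, choose $g_{i+1}$ uniformly among the elements of $\cA$ whose $y$ lies in the same cube as $y(g_i)$. For even $i$, do the same with $x$. Every $g_i$ is then uniform in $\cA$. Set
\[
\gamma=g_1g_2^{-1}g_3g_4^{-1}\cdots g_{2T-1}g_{2T}^{-1}\in\Gamma(M).
\]

\emph{Step 1: the bias persists.} Put $F_b(g)=f_b(g\infty)$. Then $\chi_b(gg'^{-1})=F_b(g)\overline{F_b(g')}$ for $g,g'\in\cA$. On $L^2(\cA)$, with the uniform probability measure, let $P_x$ and $P_y$ be the conditional expectations given the cube of $x(g)$ and of $y(g)$. The operator $Q_b=P_xF_bP_y\overline{F_b}P_x$ is positive, so
\[
\E\,\chi_b(\gamma)=\langle Q_b^T1,1\rangle\ge\langle Q_b1,1\rangle^T=\|P_y\overline{F_b}\|_2^{2T}\ge|\E_{g\in\cA}F_b(g)|^{2T}.
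\]
By (iv) and convexity, the mean of this over $b$ is at least $\epsilon^{2T}$. Put $\beta=\epsilon^{2T}/2$. With probability at least $\beta$ we then have
\begin{equation}\label{biased}
|\E_b\chi_b(\gamma)|\ge\beta.
\end{equation}

\emph{Step 2: the size of $\gamma$.} Let $\mathsf D$ be the dilation $z\mapsto z/X$. By \eqref{bruhat}, as isometries,
\[
g_i=\tau(x(g_i))\,\mathsf Dw_i\mathsf D^{-1}\,\tau(-y(g_i)).
\]
Here $w_i$ lies in a fixed compact set, exchanges $0$ and $\infty$, and satisfies $|w_i^{\pm1}z|\asymp1/|z|$. Therefore
\begin{equation}\label{word}
\gamma=\tau(x(g_1))\,\mathsf D\;w_1\tau(z_1)w_2^{-1}\tau(z_2)w_3\cdots\tau(z_{2T-1})w_{2T}^{-1}\;\mathsf D^{-1}\tau(-x(g_{2T})),
\end{equation}
where
\[
z_i=\begin{cases}X(y(g_{i+1})-y(g_i))&i\text{ odd},\\X(x(g_{i+1})-x(g_i))&i\text{ even}.\end{cases}
\]
We have $|z_i|\ll W$, so $\tau(z_i)$ moves $o$ by at most $2\log W+O(1)$. The map $\mathsf D$ moves $o$ by $\log X$. Hence
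\begin{equation}\label{size}
\mathrm{dist}(o,\gamma o)\le\log Z,\qquad Z\asymp X^2W^{2(2T-1)}.
\end{equation}

\emph{Step 3: most sequences are regular.} Call $(g_1,\dots,g_{2T})$ \emph{regular} if at every step there were at least $(W^2/L)^d$ choices for $g_{i+1}$, and $|z_i|\ge W/L$.

A cube with fewer than $(W^2/L)^d$ elements contains $g_i$ with probability at most $(W^2/L)^d/\#\cA$. Since $\cA$ is separated, for given $g_i$ there are $O((W^2/L)^d)$ choices of $g_{i+1}$ with $|z_i|<W/L$. A cube with $n$ elements is used with probability $n/\#\cA$, so it contributes $O((W^2/L)^d/\#\cA)$ to the probability that $|z_i|<W/L$. Summing over cubes and steps, the sequence fails to be regular with probability
\[
\ll\frac{(X/W)^d(W^2/L)^d}{(XW)^d/L}=L^{1-d}=o(1).
\]
Each regular sequence has probability at most $(\#\cA)^{-1}(L/W^2)^{d(2T-1)}$.

\emph{Step 4: $\gamma$ nearly determines a regular sequence.} Suppose we know $\gamma$ and $g_1,\dots,g_{i-1}$, where $i\geq2$. Then we know the remaining product $g_i^{\pm1}\cdots g_{2T}^{-1}$, and hence its value at $\infty$. Compute this value from the right in \eqref{word}. First $w_{2T}^{-1}\infty=0$. Next, as $|z_j|\ge W/L\to\infty$, each factor $w_j^{\pm1}\tau(z_j)$ maps the unit ball into a ball of radius $O(L/W)$ around $0$. So the value is within $O(L/(XW))$ of $x(g_i)$ if $i$ is odd, and of $y(g_i)$ if $i$ is even. Since $\cA$ is separated, this leaves $O(L^d)$ possibilities for $g_i$.

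A given $\gamma$ therefore arises from $O(\#\cA\cdot L^{d(2T-1)})$ regular sequences. Their total probability is $O((L/W)^{2d(2T-1)})$.

\emph{Step 5: conclusion.} By Steps 1, 3 and 4, the number of $\gamma\in\Gamma(M)$ satisfying \eqref{biased} and \eqref{size} is
\[
\gg(W/L)^{2d(2T-1)}=W^{(2T-1)(2d-\eta)}.
\]
We have $\log Z\ll\log X$, so Lemma \ref{deviation} applies if $C_2$ is large. It bounds the same number by
\[
O(Z^{d-\eta})=O\big(X^{2d}W^{(2T-1)(2d-2\eta)}\big).
\]
Thus $W^{(2T-1)\eta}\ll X^{2d}$, which contradicts the choice of $T$ for large $X$.
\end{proof}

\section{Equidistribution of modular symbols}

We prove Theorem \ref{main} by Weyl's criterion. Let $\xi$ be a character of $A$, put $f(r)=\xi(\ms{r})$, and let $\mu$ be a linear form on $\R^d$ that is integral on $\Lambda$. For $R=R(c)$ or $R(m)$ write
\[
S(R)=\E_{r\in R}\,f(r)e(\mu(r)).
\]

\begin{proposition}\label{weyl}
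Suppose $\xi\neq1$. Fix $\epsilon\in(0,1)$ and $0<\omega\le1/4$. For large $X$ there is no set $\cR$ as in Section 2.2 all of whose constituents $R(c)$ or $R(m)$ satisfy $|S(R)|\ge\epsilon$.
\end{proposition}

\begin{proof}
Suppose there is one. Take $\kappa$ and $C_0$ from Proposition \ref{family}, and then $\delta$ from Proposition \ref{glue}. Let $J=\lfloor\delta_1\log X\rfloor$, where $\delta_1>0$ is small and is chosen below.

For $r\in\cR$ let $\cB(r)$ be the family attached to the cell of $r$, and put
\[
Y(r)=\E_{b\in\cB(r)}\,f(br)e(\mu(br)).
\]
Each $b$ permutes the cell, so $S(R)=\E_{r\in R}Y(r)$. Since $|Y|\le1$, we have $|Y(r)|\ge\epsilon/2$ for a proportion at least $\epsilon/2$ of $\cR$. We sort these $r$ according to:
\begin{itemize}
\item the family $\cB(r)$;
\item the element $\sigma$ and the coset $\Gamma(M)g_r$;
\item the cube containing $r$ in a grid of side $e^{-2C_0J}$;
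\item the argument of $Y(r)$, to within $1/10$.
\end{itemize}
There are $e^{O(J)}$ classes, with an implied constant independent of $\delta_1$. If $\delta_1$ is small enough, some class $\cR'$ has density at least $X^{-\delta/3}$ in $\cR$.

Let $\cB$ be its family, choose $r_0\in\cR'$, and define
\[
f_b(r)=\frac{\overline{Y(r_0)}}{|Y(r_0)|}\,e(\mu(br_0))\,f(br).
\]
These are constant multiples of the $f\circ b$, so they are $\kappa$-independent. There are $J^2$ of them, which exceeds any fixed multiple of $\log X$ for large $X$. Since $b$ has ratio at most $e^{C_0J}$, we have $\mu(br)=\mu(br_0)+o(1)$ on $\cR'$. Hence $\mathrm{Re}\,\E_bf_b(r)\ge\epsilon/4$ for $r\in\cR'$.

By Lemma \ref{spacing}, $\{g_r:r\in\cR'\}$ has a separated subset $\cA$ with $\#\cA\ge X^{(1+\omega)d-\delta}$. This contradicts Proposition \ref{glue}.
\end{proof}

It remains to treat $\xi=1$ and $\mu\neq0$. In case (I), $S(R(c))$ is a normalised Ramanujan sum and tends to zero. For case (II), note that $R(m)$ is invariant under multiplication by $(\Z/m\Z)^\times$. So $|S(R(m))|$ is at most the mean of $1/\varphi(n_r)$, where $n_r$ is the denominator of the rational number $\mu(r)$ and $\varphi$ is Euler's function.

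For fixed $n$, the points $r$ with $n_r\le n$ lie on finitely many hyperplanes in a bounded region. A separated set above these points has $O(X^{(1+\omega)(d-1)})$ elements. By Lemma \ref{spacing} they have density $o(1)$ in $R(m)$. Hence $S(R(m))\to0$.

Parts (b) and (c) of Theorem \ref{main} now follow from Proposition \ref{weyl} with $\omega=1/4$.

For (a), we sum Proposition \ref{weyl} over dyadic ranges. For every non-trivial pair $(\xi,\mu)$ and all $\epsilon,\omega>0$ this gives
\[
\#\{c\ :\ |c|\le X,\ |S(R(c))|\ge\epsilon\}\ll X^{2\omega}.
\]
Enumerate the countably many non-trivial pairs. Let $\mathcal X_j$ be the set of $c$ with $|S(R(c))|\ge1/j$ for one of the first $j$ pairs. These sets increase with $j$. Choose $X_1<X_2<\cdots$ tending to infinity such that, for all $X\ge X_j$, the set $\mathcal X_j$ has at most $X^{1/j}$ elements with $|c|\le X$. Then
\[
\mathcal X=\bigcup_j\{c\in\mathcal X_j\ :\ X_j\le|c|<X_{j+1}\}
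\]
has the required properties. \qed

\section{Results for quadratic imaginary fields}\label{quadratic}

\begin{proof}[Proof of Corollary \ref{cor}]
The homomorphism $\phi:\Gamma_0(\fn)\to\Z$ attached to $\ms{\cdot}$ is surjective. Consider the closure of $\Gamma_0(\fn)$ in $\SL_2(\Af)$. At a prime $\mathfrak p\mid\fn$ above $p$, its component is an extension of $(\OO_k/\mathfrak p)^\times$ by a pro-$p$ group. At any other prime the component is $\SL_2(\OO_{\mathfrak p})$. This is perfect unless $N(\mathfrak p)\le3$, in which case its order involves only the primes $2$ and $3$. So every congruence character of $\Gamma_0(\fn)$ has order prime to $n$.

For $j\not\equiv0\bmod n$, the character $e(j\phi/n)^w$ is non-trivial of order dividing $n$. For $j\neq0$, the character $e(j\theta\phi)^w$ has infinite order. Neither is a congruence character. By Lemma \ref{ihara}, Theorem \ref{main}(a) applies with $A=\Z/n\Z$ and with $A=\R/\Z$.
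\end{proof}

Finally we show that the word ``metaplectic'' in Theorem \ref{main}(a) cannot be replaced by ``congruence''. Let $k=\Q(\sqrt{-3})$. Kubota \cite{Kub} showed that the cubic residue symbol $\left(\frac ca\right)_3$ of the first column $(a,c)$ defines a character of $\Gamma(3)$ that is not a congruence character. The stabiliser of a cusp in $\Gamma(9)$ consists of unipotent matrices, and each is a cube in $\Gamma(3)$. So the character is trivial on these stabilisers.

Conjugating $\Gamma(9)$ by $z\mapsto z/9$, we get the group $\Gamma\le\SL_2(\OO_k)$ of matrices with diagonal entries $1$ modulo $9$ and with $81\mid c$. It has a symbol $f$ with values in the cube roots of unity such that
\[
f(a/c)=\left(\frac{c/9}{a}\right)_3\qquad\text{for }a\equiv1\bmod9,\quad81\mid c .
\]

Take $c=9c_0^3$ with $3\mid c_0$. The elements of $R(c)$ in the orbit $\Gamma\infty$ are those for which $a$ is congruent modulo $9$ to a root of unity, and they form one ninth of $R(c)$. Roots of unity have trivial cubic symbol modulo any $a\equiv1\bmod9$. Hence $f=1$ on all these elements.

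Multiplying $f$ by $e(1/3)$ on the orbit $\Gamma\infty$ gives a second symbol with the same character. The means of the two symbols over $R(c)$ differ by $\sqrt3/9$ in absolute value, so they cannot both be small. There are $\gg X^{2/3}$ such denominators with $|c|\le X$. Hence the conclusion of Theorem \ref{main}(a) fails for at least one of the two symbols.

\end{document}
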